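\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}

\title{Coherent population trapping in quantized light: how many atoms can be dark?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Generalized dark states (GDS) of $n$ atoms are studied in a quantized monochromatic field with $M$ arbitrary modes, recoil included. For any level scheme we prove that GDS with photons require $n<M$, unless some classical field built from the same modes traps the atoms. The bound is attained in every field geometry for the bright transitions $F\to F+1$ with $F\ge1$ and $F\to F$ with $F$ a half-integer. For a running wave we find all GDS of all dipole transitions. We also show that in this wave $n$ atoms with the transition $F\to F+1$ always absorb at least as strongly as $n-1$ atoms on the weakest Zeeman component. These results settle both questions left open by Taichenachev, Tumaikin, and Yudin.
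\end{abstract}

\maketitle

An atom in resonant light can be pumped into a superposition of ground substates that no longer absorbs. This effect, coherent population trapping (CPT) \cite{Alz,Ar}, underlies subrecoil cooling \cite{VSCPT} and the storage of light in atomic media \cite{DSPol}. For a classical elliptically polarized field, its dependence on the angular momenta of the transition $F_g\to F_e$ was established in \cite{sm}. Dark states exist on the transitions $F\to F-1$, and on $F\to F$ with integer $F$. The other transitions, $F\to F+1$ and $F\to F$ with half-integer $F$, are called bright. Criteria for general multilevel schemes, in terms of the kernel of a given coupling matrix, can be found in \cite{FS,ZKL}.

In a quantized field the atoms can be entangled with the photons, and further dark states appear. Examples for Bose atoms were given in \cite{Lee,TTY04}. Taichenachev, Tumaikin, and Yudin \cite{TTY} constructed such generalized dark states (GDS) in a running wave, for bright transitions as well as dark ones. They left two questions open. Does their construction give all GDS? And can more than one atom be dark on a transition $F\to F+1$? We know of no later answer to either question. (The multilevel cavity dark states of \cite{PTR} contain excited atoms and solve a different problem.)

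Here we answer both questions and remove the restriction to a running wave. In that wave the construction of \cite{TTY} proves to be complete, once different atoms are allowed to occupy different chains of substates. Two atoms with the transition $F\to F+1$ are never dark there, and we bound their absorption from below with the best possible coefficient. However, the limit of one atom reflects only the fact that a running wave has two modes. With $M$ modes the limit is $M-1$ for every $F\ge1$. It is a case of a general bound, which holds for any level scheme without classical CPT.

Let $n$ atoms interact with $M$ modes of one frequency. The modes have annihilation operators $\hat\alpha_a$ and linearly independent mode functions ${\bf f}_a({\bf r})$. Being solutions of the Helmholtz equation, these functions are real-analytic in the region accessible to the atoms, which we take to be open and connected. In the rotating wave approximation the interaction is $\widehat V+\widehat V^\dag$, with
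\begin{equation}\label{V}
\widehat V=\hbar\Omega\sum_{i=1}^n\widehat V_i,\qquad
\widehat V_i=\sum_{a=1}^M K_a({\bf r}_i)\,\hat\alpha_a .
\end{equation}
The matrix $K_a({\bf r}_i)$ takes the $d_g$ ground substates of atom $i$ to its $d_e$ excited substates. For a dipole transition $d_{g,e}=2F_{g,e}+1$ and
\begin{equation}\label{K}
[K_a({\bf r})]_{\mu_e\mu_g}=\sum_{s=0,\pm1}C^{F_e\mu_e}_{F_g\mu_g,1s}\,f^s_a({\bf r}),
\end{equation}
where $f_a^s$ are the spherical components of ${\bf f}_a$. The positions are operators, so that eq.~(\ref{V}) contains the recoil.

As in \cite{TTY}, a GDS is a state $\psi$ that has no excited atoms and obeys $\widehat V\psi=0$. We may fix its photon number $N$. The case $N=0$ is trivial, and \emph{throughout the paper $N\ge1$}. The vectors $\widehat V_i\psi$ are mutually orthogonal, since a different atom is excited in each. The condition to be solved is therefore
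\begin{equation}\label{dark}
\widehat V_i\,\psi({\bf r}_1,\dots,{\bf r}_n)=0,\qquad i=1,\dots,n .
\end{equation}

At given positions this is a finite linear system with analytic coefficients. The dimension of its solution space takes one value, ${\cal D}(n,N)$, outside a closed set of configurations of measure zero. Normalizable GDS exist exactly when ${\cal D}(n,N)>0$, whatever the statistics. Indeed, take a solution supported in a product of $n$ small disjoint balls. Its $n!$ permuted copies do not overlap, so it survives both symmetrization and antisymmetrization. Note also that projecting one atom on a substate leaves a solution for the other atoms. Hence ${\cal D}(n,N)=0$ implies ${\cal D}(n+1,N)=0$.

A classical field ${\bf E}=\sum_ax_a{\bf f}_a$, with $x\in\mathbb C^M$, has the coupling matrix
\[
K(x,{\bf r})=\sum_ax_aK_a({\bf r}).
\]
We call $x\ne0$ a \emph{trapping field} if this matrix has a nonzero kernel at every ${\bf r}$. The states
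\begin{equation}\label{class}
\chi_1\otimes\dots\otimes\chi_n\otimes\frac1{N!}\Big(\sum_ax_a\hat\alpha_a^\dag\Big)^N|0\rangle
\end{equation}
with $K(x,{\bf r}_i)\chi_i=0$ solve eq.~(\ref{dark}). Thus a trapping field gives GDS for all $n$ and $N$.

{\bf\small The running wave.} Here $M=2$, the modes $\hat\alpha_{\pm1}$ are circularly polarized, and the positions enter eq.~(\ref{dark}) only through irrelevant phases. The substates split into chains that have no substate in common \cite{sm,TTY}.

Let $|0\rangle_g,\dots,|L\rangle_g$ be the ground substates of a chain. Its $j$-th link ($1\le j\le L$) is an excited substate, reached from $|j-1\rangle_g$ by a $+1$ photon and from $|j\rangle_g$ by a $-1$ photon. We denote the two nonzero coupling coefficients by $g_j^+$ and $g_j^-$. We say that the right end of the chain is open if $|L\rangle_g$ can absorb a $+1$ photon, and that the left end is open if $|0\rangle_g$ can absorb a $-1$ photon. In the terminology of \cite{TTY}, the $\Lambda$-, N-, and V-chains have zero, one, and two open ends. The basic construction of \cite{TTY} is
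\begin{equation}\label{Psi}
\widehat\Psi=\sum_{j=0}^La_j\,|j\rangle_g\,\hat\alpha_{+1}^{\,j}\hat\alpha_{-1}^{\,L-j},
\end{equation}
where $a_0=1$ and $g^+_ja_{j-1}+g^-_ja_j=0$. We write
\[
|l,l')=\frac{(\hat\alpha^\dag_{+1})^l(\hat\alpha^\dag_{-1})^{l'}}{l!\,l'!}\,|0\rangle ,
\]
so that $\hat\alpha_{\pm1}$ lower the indices with unit coefficients.

\emph{Assign to each atom a chain, of length $L_i$, in all possible ways. The states
\begin{equation}\label{basis}
\widehat\Psi_1\cdots\widehat\Psi_n\,|m,m'),\qquad m+m'=N+\sum_iL_i,
\end{equation}
with $m\le L_i$ for every open right end and $m'\le L_i$ for every open left end, form a basis of the solutions of eq.~(\ref{dark}).}

To prove this, note that different assignments do not mix in eq.~(\ref{dark}). For a given assignment any state can be expanded as
\[
\psi=\sum_{j_1,\dots,j_n,l}t(j_1,\dots,j_n;l)\,\bigotimes_i a_{j_i}|j_i\rangle_g\otimes|l,N-l).
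\]
The amplitude of the $j$-th link of atom $i$ vanishes if and only if
\begin{equation}\label{move}
t(\dots,j-1,\dots;l+1)=t(\dots,j,\dots;l)
\end{equation}
for $0\le l<N$.

Regard $j_1,\dots,j_n,l$ as the contents of boxes with capacities $L_1,\dots,L_n,N$. By eq.~(\ref{move}), $t$ is unchanged when one unit passes between an atomic box and the photon box. A transfer from atom $i$ to atom $i'$ takes two such steps. If $l<N$, we first move a unit from $i$ to the photon box. If $l=N\ge1$, we first move a unit from the photon box to $i'$. Any two fillings with the same total are connected by unit transfers. Hence the link conditions say exactly that $t=t_m$ depends only on $m=l+\sum_ij_i$. The solution with a single nonzero $t_m$ is the state (\ref{basis}).

An open right end of atom $i$ requires in addition that $t=0$ whenever $j_i=L_i$ and $l\ge1$. The totals of these fillings are precisely the possible values $m>L_i$. In the same way an open left end removes precisely the values $m'>L_i$, and the proof is complete. The GDS of identical atoms are obtained by multiplying the states (\ref{basis}) by functions of the positions and (anti)symmetrizing.

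Suppose that one atom has an open right end and another has an open left end. Then $m+m'\le\sum_iL_i$, which contradicts eq.~(\ref{basis}). For $F\to F+1$ all chains are of type V, so \emph{no GDS with $n\ge2$ exists in a running wave}. For half-integer $F\to F$ all atoms must occupy the same N-chain, with $L=F-1/2$. Every GDS is then a sum of two states, each having at most $F-1/2$ photons in one of the modes. This is the restriction on which the quantum filter of \cite{TTY} relies. For integer $F\to F$ the $\Lambda$-chain has $L=F$ and the V-chain has $L=F-1$. An atom in the V-chain forces $m+m'\le2F-2$, which is impossible for $n\ge2$. So atoms occupy different chains only on $F\to F-1$.

{\bf\small The absorption bound.} The absence of exact GDS on $F\to F+1$ might still leave room for almost dark states. It does not. \emph{In a running wave, with $|{\bf f}_a|=1$, every state of $n$ unexcited atoms and $N$ photons obeys}
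\begin{equation}\label{gap}
\|\widehat V\psi\|^2\ge(\hbar\Omega)^2\,\frac{(n-1)\,N}{(F+1)(2F+1)}\,\|\psi\|^2 .
\end{equation}
For normalized $\psi$, the left-hand side times $(t/\hbar)^2$ is the excitation probability at short times $t$. If all atoms have $\mu_g=-F$ and all photons have polarization $+1$, it equals the right-hand side with $n$ in place of $n-1$. Thus the coefficient of $(n-1)N$ cannot be increased for any $F$.

We use the Schwinger representation \cite{Sch},
\[
|F,\mu\rangle=\frac{u^{F+\mu}v^{F-\mu}}{\sqrt{(F+\mu)!\,(F-\mu)!}},
\]
in which multiplication by $u$ or $v$ is adjoint to $\partial_u$ or $\partial_v$. Put $P=(2F+1)(2F+2)$. For $F\to F+1$ the matrix (\ref{K}) is multiplication by $q_a/\sqrt P$, where
\begin{equation}\label{q}
q_a=f_a^{+1}u^2+\sqrt2\,f_a^0\,uv+f_a^{-1}v^2 .
\end{equation}

First let $N=1$ and $n\ge2$. Let $\psi=(\psi_+\hat\alpha^\dag_{+1}+\psi_-\hat\alpha^\dag_{-1})|0\rangle$ be a normalized eigenvector of $P\sum_i\widehat V_i^\dag\widehat V_i$ with eigenvalue $\lambda$. With $X_i=u_i^2\psi_++v_i^2\psi_-$ we have $\sum_i\|X_i\|^2=\lambda$ and
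\begin{equation}\label{eig}
\sum_i\partial_{u_i}^2X_i=\lambda\psi_+,\qquad\sum_i\partial_{v_i}^2X_i=\lambda\psi_- .
\end{equation}
For $\Delta_{ij}=u_i^2v_j^2-v_i^2u_j^2$, direct substitution gives
\begin{equation}\label{cramer}
\begin{split}
\Delta_{ij}\psi_+&=v_j^2X_i-v_i^2X_j,\\
\Delta_{ij}\psi_-&=u_i^2X_j-u_j^2X_i .
\end{split}
\end{equation}
We estimate the sum $Q=\sum_{i<j}\|\Delta_{ij}\psi\|^2$ from both sides.

We have $\Delta_{ij}=S_+S_-$ with $S_\pm=u_iv_j\pm v_iu_j$. On polynomials of total degree $k$ in the variables of atoms $i$ and $j$, the commutator $[S_\pm^\dag,S_\pm]$ equals $k+2$. So $S_\pm$ multiplies the squared norm by at least $k+2$. Taking $k=4F$ and then $k=4F+2$, we obtain the factor $4P$ for each pair. Hence
\begin{equation}\label{lower}
Q\ge2n(n-1)P .
\end{equation}

For $w=u,v$ and $i\ne j$, the operators of different atoms commute, which gives
\[
\langle w_j^2X_i,w_i^2X_j\rangle=\langle\partial_{w_i}^2X_i,\partial_{w_j}^2X_j\rangle .
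\]
Expanding the squared norms of (\ref{cramer}) and using eq.~(\ref{eig}), we find
\[
Q=\sum_{w=u,v}\Big[\sum_{i\ne j}\|w_j^2X_i\|^2+\sum_i\|\partial_{w_i}^2X_i\|^2\Big]-\lambda^2 .
\]
On a monomial $u^kv^{k'}$ the operator $\sum_w\partial_w^2w^2$ has the eigenvalue $(k+1)(k+2)+(k'+1)(k'+2)$. For $k+k'=2F$, the degree of $X_i$ in atom $j$, this is at most $P+2$. The operator $\sum_ww^2\partial_w^2$ has the eigenvalue $k(k-1)+k'(k'-1)$. For $k+k'=2F+2$, the degree of $X_i$ in atom $i$, this is at most $P$. Therefore
\begin{equation}\label{upper}
Q\le[nP+2(n-1)]\lambda-\lambda^2 .
\end{equation}
Equations (\ref{lower}) and (\ref{upper}) combine into
\[
[\lambda-2(n-1)]\,[\lambda-nP]\le0 .
\]
Since $P\ge2$, it follows that $\lambda\ge2(n-1)$. This is eq.~(\ref{gap}) for $N=1$.

For $N\ge2$ we apply the bound for $N-1$ photons to $\hat\alpha_{\pm1}\psi$ and add the two results. The identities $\sum_s\|\widehat V\hat\alpha_s\psi\|^2=(N-1)\|\widehat V\psi\|^2$ and $\sum_s\|\hat\alpha_s\psi\|^2=N\|\psi\|^2$ complete the induction.

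{\bf\small The determinant states.} With more than two modes, many-atom GDS on $F\to F+1$ do exist. Let $n<M$, and let $q_a(i)$ be the form (\ref{q}) in the variables ${\bf r}_i,u_i,v_i$. Choose any $n+1$ modes and put
\begin{equation}\label{Theta}
\widehat\Theta=\begin{vmatrix}
\hat\alpha_1^\dag&\cdots&\hat\alpha^\dag_{n+1}\\
q_1(1)&\cdots&q_{n+1}(1)\\
\vdots&&\vdots\\
q_1(n)&\cdots&q_{n+1}(n)
\end{vmatrix}.
\end{equation}
\emph{For $1\le N\le F$, the state
\begin{equation}\label{det}
\psi=\phi\,\widehat\Theta^N|0\rangle
\end{equation}
is a nonzero GDS whenever $\phi$ is a nonzero wave function of $n$ particles of spin $F-N$.} Here $\phi$ depends on the positions and has degree $2F-2N$ in each pair $u_i,v_i$.

Indeed, $\psi$ has the required degree $2F$ in each atom. Commuting $\sum_aq_a(i)\hat\alpha_a$ with $\widehat\Theta$ replaces the first row by the row of atom $i$. The commutator thus vanishes, and $\widehat V_i\psi=0$. The functions $q_a$ are linearly independent and analytic, so the coefficients of $\widehat\Theta$ are nonzero polynomials at almost all positions. Finally, $\widehat\Theta$ is antisymmetric in the atoms, and either statistics is obtained by a choice of the symmetry of $\phi$.

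For $n=M-1$ the determinant gives all solutions. At fixed generic positions, divide $\widehat\Theta$ by the greatest common divisor of its coefficients, and call the result $\widehat\Theta_0$. Over the field of rational functions of $u_i,v_i$, eq.~(\ref{dark}) says that $M-1$ independent directional derivatives annihilate a form of degree $N$ in the $M$ variables $\hat\alpha_a^\dag$. Hence $\psi=\phi\,\widehat\Theta_0^N|0\rangle$ with $\phi$ rational, and $\phi$ is a polynomial by Gauss's lemma.

Some of these states remain dark under free atomic motion. Take plane-wave modes with $|{\bf k}_a|=k$ in a periodic box, $N=1$, and $\phi$ independent of the positions. In every term of (\ref{det}) each atom has momentum of modulus $\hbar k$. So $\psi$ is an \emph{exact eigenstate of the Hamiltonian including the kinetic energy}. This is the mechanism of velocity-selective CPT \cite{VSCPT}, now acting on a bright transition. For fermions any symmetric spin function $\phi$ will do. For bosons $\phi$ must be antisymmetric. This can be arranged in the spin variables if $n\le2F-1$. If the ${\bf k}_a$ are coplanar, it can be arranged for every $n<M$ by giving the atoms distinct momenta normal to their plane.

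As an example, take two counterpropagating waves with both polarizations. Then $M=4$, and the forms $q_a$ are $u^2e^{\pm{\rm i}kz}$ and $v^2e^{\pm{\rm i}kz}$. On the transition $2\to3$ the state
\[
\prod_{1\le i<j\le3}(u_iv_j-v_iu_j)\;\widehat\Theta\,|0\rangle
\]
is a stationary GDS of three bosons and one photon. No combination of these modes vanishes at two generic points, so the atoms are not simply hidden at nodes of the field.

{\bf\small The limit on the number of atoms.} Now let $K_a({\bf r})$ be arbitrary analytic $d_e\times d_g$ matrices. They may describe several hyperfine levels or any multipole coupling. \emph{If there is no trapping field, then}
\begin{equation}\label{nogo}
{\cal D}(n,N)=0\qquad\text{for all }n\ge M .
\end{equation}
The proof has three steps. We first restate eq.~(\ref{dark}) algebraically, then prove a vanishing lemma, and then verify its hypothesis at generic positions.

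Let $R=\mathbb C[x_1,\dots,x_M]$ and $\mathfrak m=(x_1,\dots,x_M)$. Let $R(-q)$ be the free module with one generator of degree $q$. At fixed positions we attach to atom $i$ the complex
\begin{equation}\label{Ci}
C^{(i)}:\quad R(-1)^{d_e}\xrightarrow{\ K(x,{\bf r}_i)^T\ }R^{d_g},
\end{equation}
placed in homological degrees 1 and 0. The tensor product $C=C^{(1)}\otimes_R\dots\otimes_RC^{(n)}$ has terms $C_q$ consisting of $\binom nqd_g^{\,n-q}d_e^{\,q}$ copies of $R(-q)$. We write $H_q$ for its homology and put $T=H_0$.

An $N$-photon state $\psi$ defines the linear functional
\begin{equation}\label{pair}
\xi\otimes p(x)\mapsto\langle\xi|\langle0|\,p(\hat\alpha)\,|\psi\rangle
\end{equation}
on the degree-$N$ part of $C_0$, where $\xi$ runs over the product basis of ground substates. Every functional arises from exactly one state. Equation (\ref{dark}) says that the functional vanishes on the image of $C_1$. So the solution space is dual to the degree-$N$ part $T_N$ of $T$.

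For the second step we use the local cohomology $H^k_{\mathfrak m}(X)$ of a finitely generated graded module $X$. Besides its long exact sequence, we need the following standard facts \cite{BH}.

(a) $H^0_{\mathfrak m}(X)$ consists of the elements annihilated by a power of $\mathfrak m$.

(b) $H^k_{\mathfrak m}(X)=0$ if $k$ exceeds $\dim X$, the dimension of the support of $X$ in $\mathbb C^M$.

(c) $H^k_{\mathfrak m}(R(-q))_N=0$ unless $k=M$ and $N\le q-M$.

(d) If $H^k_{\mathfrak m}(X)_N=0$ for all $k$, then $\dim_{\mathbb C}X_N$ equals the Hilbert polynomial of $X$ at $N$.

The lemma is as follows. \emph{If $\dim H_q\le q$ for all $q\ge1$, then}
\begin{equation}\label{lemma}
H^k_{\mathfrak m}(T)_N=0\qquad(k\ge0,\ N\ge1).
\end{equation}
Arguments of this kind are familiar from the theory of Castelnuovo--Mumford regularity \cite{GLP,Sid,Cav}; we give the proof for completeness. Let $B_q\subset C_q$ be the image of $C_{q+1}$, and let $Y_q=C_q/B_q$, so that $Y_0=T$. There are exact sequences
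\begin{gather*}
0\to B_q\to C_q\to Y_q\to0,\\
0\to H_{q+1}\to Y_{q+1}\to B_q\to0 .
\end{gather*}
We show that $H^k_{\mathfrak m}(Y_q)_N=0$ for $k\ge q$, descending in $q$ from $Y_{n+1}=0$. For $k\ge q$ and $N\ge1$, fact (c) gives $H^k_{\mathfrak m}(C_q)_N=0$. By the first sequence, $H^k_{\mathfrak m}(Y_q)_N$ embeds in $H^{k+1}_{\mathfrak m}(B_q)_N$. Fact (b) gives $H^{k+2}_{\mathfrak m}(H_{q+1})=0$. By the second sequence, $H^{k+1}_{\mathfrak m}(B_q)_N$ is a quotient of $H^{k+1}_{\mathfrak m}(Y_{q+1})_N$, which vanishes by induction. This proves eq.~(\ref{lemma}).

For the third step, fix an integer $\rho\ge1$ and consider the algebraic cones
\begin{equation}\label{Z}
Z({\bf r})=\{x\in\mathbb C^M:\ \operatorname{rank}K(x,{\bf r})<\rho\}.
\end{equation}
Suppose that no $x\ne0$ belongs to all of them. Then for almost all configurations
\begin{equation}\label{generic}
\dim\bigcap_{i\in I}Z({\bf r}_i)\le\max(M-|I|,0)
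\end{equation}
for every set $I$ of atoms.

To see this, choose the positions one after another. On each irreducible component of positive dimension of each intersection already formed, including $\mathbb C^M$ itself, mark a point $x\ne0$. For each of these finitely many points, some $\rho\times\rho$ minor of $K(x,{\bf r})$ is a nonzero analytic function of ${\bf r}$. So for almost every next position the new cone misses all marked points, and it lowers the dimension of all these components. Condition (\ref{generic}) is open, by the upper semicontinuity of the dimension of cones, and Fubini's theorem gives the assertion.

The absence of a trapping field is exactly the above supposition with $\rho=d_g$. At a point $x\notin Z({\bf r}_i)$ the map (\ref{Ci}) is surjective. After localization at $x$, the complex $C^{(i)}$ is therefore homotopy equivalent to a free module in homological degree 1. If $x$ lies outside more than $q$ of the cones, then $C$ is locally equivalent to a complex that starts above degree $q$, and $H_q$ vanishes at $x$. Thus $H_q$ is supported on the intersections of $n-q$ cones. For $n\ge M$, eq.~(\ref{generic}) gives
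\[
\dim H_q\le\max(M-n+q,0)\le q\qquad(0\le q\le n).
\]
The case $q=0$ shows that $T$ is supported at the origin, so $T=H^0_{\mathfrak m}(T)$. The cases $q\ge1$ allow us to apply eq.~(\ref{lemma}). Hence $T_N=0$, which proves eq.~(\ref{nogo}).

{\bf\small The number of dark states.} The same complex gives an exact count when $d_e\le d_g$. \emph{Suppose that for every $x\ne0$ the matrix $K(x,{\bf r})$ has rank $d_e$ at some ${\bf r}$. Then}
\begin{multline}\label{count}
{\cal D}(n,N)=\sum_{j=0}^{\min(n,M-1)}\binom nj(d_g-d_e)^{n-j}d_e^{\,j}\\
\times\binom{N+M-1-j}{N},
\end{multline}
with the convention $0^0=1$. The result does not depend on the geometry of the modes.

Now eq.~(\ref{generic}) holds with $\rho=d_e$. Outside $Z({\bf r}_i)$ the map (\ref{Ci}) is a split injection, so $C^{(i)}$ is locally equivalent to a free module in degree 0. Let $\mathfrak p\ne\mathfrak m$ be a homogeneous prime ideal of height $h$. By eq.~(\ref{generic}), its zero set lies in at most $h$ cones. The localization $C_{\mathfrak p}$ is therefore equivalent to a free complex in degrees $0,\dots,h$.

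We use the acyclicity lemma \cite{PS}: over a local ring of depth $h$, if a complex of finite free modules in degrees $0,\dots,h$ has homology of finite length in all positive degrees, then that homology is zero. It follows that $\mathfrak p$ cannot be a minimal prime of the support of $\bigoplus_{q\ge1}H_q$. These minimal primes are homogeneous, so all $H_q$ with $q\ge1$ are supported at the origin.

By eq.~(\ref{lemma}) and fact (d), $\dim_{\mathbb C}T_N$ is then a polynomial in $N$ for $N\ge1$. For large $N$ it equals the Euler characteristic of $C$ in degree $N$, that is, the coefficient of $y^N$ in $(d_g-d_ey)^n/(1-y)^M$. Writing $d_g-d_ey=(d_g-d_e)+d_e(1-y)$ and expanding, we obtain eq.~(\ref{count}).

For $F\to F$ the matrix $K$ is proportional to $\hat{\bf F}\cdot{\bf E}$. Its eigenvalues are $\mu({\bf E}\cdot{\bf E})^{1/2}$ with $|\mu|\le F$. For half-integer $F$, a trapping field is thus a field with ${\bf E}\cdot{\bf E}\equiv0$, which means that it is circularly polarized everywhere. If the modes admit no such field, eq.~(\ref{count}) applies and gives, for $n<M$,
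\begin{equation}\label{half}
{\cal D}(n,N)=(2F+1)^n\binom{N+M-n-1}{N}.
\end{equation}

For $F\to F-1$ the matrix $K$ is proportional to the adjoint of multiplication by the quadratic form (\ref{q}) of the field ${\bf E}^*$. It has rank $d_e$ wherever ${\bf E}\ne0$. So eq.~(\ref{count}) holds in every field, and $Z({\bf r})$ is the linear space of fields with a node at ${\bf r}$. Moreover, \emph{for $F\to F-1$ the states (\ref{class}) span all solutions at almost every configuration}. There are two cases to consider.

If $Z({\bf r})$ generically has codimension one, then $\widehat V_i$ is a fixed atomic matrix times a single annihilation operator. Split the ground space of each atom into the kernel of this matrix and a complement. Equation (\ref{dark}) then says that all photons occupy modes with nodes at the atoms lying in the complements. Such states are spanned by (\ref{class}).

Otherwise $Z({\bf r})$ generically has codimension at least two, and the same successive choice of positions replaces $M-|I|$ by $M-1-|I|$ in eq.~(\ref{generic}) for nonempty $I$. For a homogeneous prime $\mathfrak p\ne0,\mathfrak m$ of height $h$, the module $T_{\mathfrak p}$ then has a free resolution of length at most $h-1$. By the Auslander--Buchsbaum formula \cite{BH} its depth is positive, so $\mathfrak p$ is not an associated prime of $T$. The torsion of $T$ is therefore $H^0_{\mathfrak m}(T)$, which vanishes in degree $N$ by eq.~(\ref{lemma}). Under the pairing (\ref{pair}), the states (\ref{class}) with a given $x$ span the functionals on the fibre of $T$ at $x$. An element of $T_N$ annihilated by all these states vanishes on the dense open set where $T$ is locally free. It is thus a torsion element, and hence zero. This proves the assertion.

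{\bf\small The transitions $0\to1$ and $1/2\to3/2$.} The bound (\ref{nogo}) holds for these transitions too, but the states (\ref{det}) are absent, and the threshold depends on the modes. For $0\to1$, eq.~(\ref{dark}) says that the photons occupy modes with nodes at all the atoms.

For $1/2\to3/2$ and $N=1$ there are $2^nM$ unknowns and $2^{n+1}n$ equations, so GDS exist whenever $2n<M$. This condition is also necessary if the modes are both polarizations of $M/2$ distinct plane waves. Indeed, at $n=M/2$ the system is square, and its determinant is an entire function of the positions. Put ${\bf r}_j=-{\rm i}\tau{\bf k}_j$, divide $\widehat V_j$ by $e^{\tau k^2}$, and let $\tau\to\infty$. Since ${\bf k}_j\cdot{\bf k}_{j'}<k^2$ for $j\ne j'$, atom $j$ is coupled only to wave $j$ in the limit. Each resulting block is invertible by eq.~(\ref{basis}), because both V-chains have $L=0$. So the determinant is not identically zero, and there is no one-photon GDS. Any GDS with more photons would give one under the action of the $\hat\alpha_a$.

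To summarize, for every dipole transition except $0\to1$ and $1/2\to3/2$, for any $M$ modes and either statistics, \emph{$n$ atoms have a GDS with photons if and only if a trapping field exists or $n<M$}. The transitions are classified as follows. (i) For $F\to F-1$, and for $F\to F$ with integer $F$, every field is trapping and $n$ is arbitrary. For $F\to F-1$ all GDS are superpositions of the classical states (\ref{class}) and are counted by eq.~(\ref{count}). (ii) For $F\to F$ with half-integer $F$, the number of atoms is arbitrary if the modes admit an everywhere circular field. Otherwise its largest value is $M-1$, and the GDS are counted by eq.~(\ref{half}). (iii) For $F\to F+1$ no field is trapping, since multiplication by a nonzero quadratic form is injective. For $F\ge1$ the largest number of dark atoms is exactly $M-1$.

In the running wave of \cite{TTY}, eq.~(\ref{basis}) lists all GDS of all dipole transitions. In a general field we have decided existence, but have not listed all GDS, for $F\to F$ with a trapping field and for $F\to F+1$ with $F\ge1$ and $n<M-1$. For $1/2\to3/2$ with general modes, the range $M/2\le n<M$ is left undecided.

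\end{document}
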